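\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\bT}{\overline{\Theta}}

\title[A converse to the Atiyah--Bott theorem]{Flat connections on K\"ahler manifolds and a converse to the Atiyah--Bott theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R37, 55N91, 32J27, 14D20}
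\keywords{space of homomorphisms, classifying space, K\"ahler group, flat manifold}

\begin{document}

\begin{abstract}
For a finitely generated group $\pi$ and a compact connected Lie group $G$, consider the map $\Theta\colon\Hom(\pi,G)_0\to\map_*(B\pi,BG)_0$ and its equivariant version $\bT$. The latter is surjective in rational cohomology for surface groups by Atiyah and Bott, and for $\pi=\Z^m$ and $G=U(n)$ by Kishimoto, Takeda and Tsutaya, who asked about other manifolds. We show that among compact K\"ahler manifolds these two theorems give the only cases which persist in all ranks and all finite covers: the flat connections in question must come from the Albanese torus or from a curve. We also determine when $\Theta$ itself is surjective for a K\"ahler group and $G=U(n)$, with no assumption on covers. In the other direction, we extend the Atiyah--Bott theorem to an infinite family of flat manifolds, and give a product formula for the equivariant Poincar\'e series.
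\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a finitely generated group and $G$ a compact connected Lie group. Passing to classifying spaces defines maps
\[
  \Theta\colon\Hom(\pi,G)_0\to\map_*(B\pi,BG)_0,\qquad
  \bT\colon(\Hom(\pi,G)_0)_{hG}\to\map(B\pi,BG)_0,
\]
where the subscript $0$ indicates the component of the trivial map, and $hG$ the Borel construction for the conjugation action. When $B\pi$ is a manifold, these maps compare flat connections with all connections, modulo the based and the full gauge group respectively. We call them \emph{surjective} if they are surjective in rational cohomology. For $B\pi$ a finite complex, this says that the cohomology of the source is generated by the K\"unneth components of characteristic classes, and for other $\pi$ we take this as the definition. If $\Theta$ is surjective, so is $\bT$.

Surjectivity is known for two families of closed manifolds. Atiyah and Bott \cite{AB} proved that $\bT$ is surjective if $\pi$ is a surface group, by which we always mean the group of a closed orientable surface (see \cite{Da,R} for the analysis). Kishimoto, Takeda and Tsutaya \cite{KTT} proved that $\Theta$ is surjective for $\pi=\Z^m$ and $G=U(n),SU(n),Sp(n),SO(2n+1)$, and Takeda \cite{T} studied the exceptional groups. Surjectivity fails for nonorientable surfaces \cite{Ba2} and for nilmanifolds other than tori \cite{KTT}. So the question raised in \cite{KTT} becomes:

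\begin{question}\label{question}
For which aspherical manifolds $B\pi$ are $\Theta$ and $\bT$ surjective?
\end{question}

The two maps have to be kept apart. The theorem of Atiyah and Bott is quoted in \cite{KTT} for $\Theta$, but it concerns $\bT$, and for a surface group the action on $\Hom(\pi,SU(2))$ is in general not equivariantly formal \cite{Ba2,CLM}.

We study Question \ref{question} for compact K\"ahler manifolds, a class containing both the surfaces and the even dimensional tori. Asphericity will not be needed, so $\pi$ may be any K\"ahler group. Put $m=b_1(\pi)$. The projection $\pi\to H_1(\pi;\Z)/\mathrm{torsion}=\Z^m$ embeds the space of commuting elements $\Hom(\Z^m,G)_0$ into $\Hom(\pi,G)_0$. In the torus $A(\pi)=\Hom(\pi,U(1))_0$, we have the characteristic variety
\[
  \V(\pi)=\{1\}\cup\{\chi\in A(\pi)\mid H^1(\pi;\C_\chi)\ne0\}.
\]
For the map $\Theta$, the answer is:

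\begin{theorem}\label{main 1}
Let $\pi$ be a K\"ahler group.
\begin{enumerate}
  \item If $\Theta$ is surjective, then $\Hom(\pi,G)_0=\Hom(\Z^m,G)_0$.
  \item For $G=U(n)$, the map $\Theta$ is surjective if and only if this equality holds and $H^k(\Z^m;\Q)\to H^k(\pi;\Q)$ is injective for $k\le n$.
  \item The map $\Theta$ is surjective for all $U(n)$ if and only if $\V(\pi)=\{1\}$ and $H^*(\Z^m;\Q)\to H^*(\pi;\Q)$ is injective.
\end{enumerate}
\end{theorem}

For an aspherical K\"ahler manifold, the conditions in (3) say that the Albanese map is onto and that all finite covers induced from the Albanese torus have the same first Betti number.

We say that a compact K\"ahler manifold $M$ is of \emph{torus type} if $\pi=\pi_1(M)$ satisfies the conditions in (3). In this case $\Hom(\pi,G)_0=\Hom(\Z^m,G)_0$ for all $G$ (Lemma \ref{abelian}). We say that $M$ is of \emph{curve type} if its Albanese image is a curve $C$ and $\Hom(\pi,G)_0=\Hom(\pi_1(C),G)_0$ for all $G$. Our main result is a common converse to the theorems of \cite{AB} and \cite{KTT}.

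\begin{theorem}\label{main 2}
For a compact K\"ahler manifold $M$, the following are equivalent.
\begin{enumerate}
  \item The map $\bT$ is surjective for all $U(n)$ and all finite index subgroups of $\pi_1(M)$.
  \item Every connected finite cover of $M$ is of torus type or of curve type.
\end{enumerate}
\end{theorem}

If $\pi$ is detected by its torsion-free nilpotent quotients, then a single structure group is enough to determine $\pi$ itself.

\begin{theorem}\label{residual}
Let $\pi$ be a residually torsion-free nilpotent K\"ahler group. If $\bT$ is surjective for one non-abelian $G$ and all finite index subgroups of $\pi$, then $\pi$ is a free abelian group or a surface group.
\end{theorem}

These two theorems rest on an obstruction, valid for all finitely generated groups, which compares $\V(\pi)$ with the cup product (Theorem \ref{obstruction}). It also shows that the Atiyah--Bott theorem breaks down in dimension three.

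\begin{corollary}\label{3-manifold}
Let $M$ be the product of a circle and a surface of genus $\ge3$, or a closed orientable aspherical $3$-manifold which fibers over a circle and has even first Betti number. Then $\bT$ is not surjective for $\pi_1(M)$ and any non-abelian $G$.
\end{corollary}

Finally, we give new closed manifolds on which the Atiyah--Bott theorem does hold. Let $\pi=\Z^d\rtimes\Z^e$, where the action has finite image $Q\subset\mathrm{GL}_d(\Z)$, so that $B\pi$ is a closed flat manifold. Let $\lambda_1,\ldots,\lambda_{d+e}$ be the characters of $Q$ on $\C^d\oplus\C^e$, the second summand being trivial. For $I\subset\{1,\ldots,d+e\}$, let $n_I$ be the order of the group generated by the $\lambda_i$ with $i\in I$, and call $I$ \emph{balanced} if $\prod_{i\in I}\lambda_i=1$.

\begin{theorem}\label{main 3}
For $\pi=\Z^d\rtimes\Z^e$ as above, $\bT$ is surjective for all $U(n)$ if and only if the coinvariants $(\Z^d)_H$ are torsion-free for every subgroup $H\subset Q$. In this case $\Hom(\pi,U(n))$ is connected, and
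\[
  \sum_{n,j\ge0}\dim H^j_{U(n)}(\Hom(\pi,U(n));\Q)\,t^jq^n
  =\prod_{I\text{ balanced}}\ \prod_{i\ge0}
  \left(1-(-1)^{|I|}t^{|I|+2i}q^{n_I}\right)^{(-1)^{|I|+1}}.
\]
\end{theorem}

The condition in Theorem \ref{main 3} holds whenever $Q$ permutes a basis. For example, it applies to the projective manifold $(E^k\times E)/(\Z/k)$, where $E$ is an elliptic curve and $\Z/k$ acts by cyclic permutation on $E^k$ and freely by translation on $E$. For $k\ge2$ this manifold is of neither torus type nor curve type, so finite covers cannot be omitted from Theorem \ref{main 2}. We do not classify the K\"ahler manifolds for which $\bT$ is surjective on the manifold alone, and Question \ref{question} remains open for general non-K\"ahler manifolds.

\section{The map $\bT$}\label{the map}

In this section $\pi$ is any finitely generated group. (Co)homology has rational coefficients unless others are shown. We fix a maximal torus $T\subset G$, and a \emph{Levi subgroup} is the centralizer of a subtorus of $T$. All spaces of homomorphisms below are semialgebraic, as are their orbit spaces.

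For an invariant subspace $X\subset\Hom(\pi,G)$, the universal bundle is classified by a map $X_{hG}\times B\pi\to BG$. Pulling back $z\in H^*(BG)$ and taking the slant product with $\gamma\in H_*(\pi)$ gives a class $z/\gamma\in H^*_G(X)$, which we call a \emph{K\"unneth class}. If $B\pi$ is a finite complex, the corresponding classes generate the cohomology of the mapping spaces (cf.\ \cite[Proposition 2.20]{AB}). So for $X=\Hom(\pi,G)_0$, the map $\bT$ is surjective when the K\"unneth classes generate $H^*_G(X)$, and $\Theta$ is surjective when they generate $H^*(X)$.

Recall that $X$ is \emph{equivariantly formal} if $H_G^*(X)\to H^*(X)$ is onto, in which case $H^*_G(X)$ is free over $H^*(BG)$. By the Leray--Hirsch theorem, $\Theta$ is surjective if and only if $\bT$ is surjective and $X$ is equivariantly formal.

For a Levi subgroup $L$, we write
\[
  X_L=\Hom(\pi,L)_0,\qquad X_L^\ab=\Hom(\Z^m,L)_0.
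\]
Baird \cite{Ba1} proved that $X^\ab_L$ is the set of conjugates of $X_T=\Hom(\Z^m,T)$, that it is equivariantly formal, and that $H_L^*(X_L^\ab)$ is the ring of Weyl group invariants in $H^*(BT)\otimes H^*(X_T)$.

\begin{lemma}\label{Levi}
Suppose that $\bT$ is surjective for $G$, and let $L$ be a Levi subgroup. Then $X_G\cap\Hom(\pi,L)=X_L$, and the image of $H_L^*(X_L)\to H^*(X_L)$ is generated by the K\"unneth classes for $L$. If $\Theta$ is surjective for $G$, then $X_L$ is equivariantly formal.
\end{lemma}

\begin{proof}
Let $L$ be the centralizer of $S\subset T$, so that $Y=X_G\cap\Hom(\pi,L)$ is the fixed set of $S$. Let $R\subset H^*(Y)$ be the subalgebra generated by the K\"unneth classes for $L$. The algebra $H_T^*(X_G)=H^*(BT)\otimes_{H^*(BG)}H_G^*(X_G)$ is generated by $H^*(BT)$ and the K\"unneth classes for $G$. Over $BS\times Y\times B\pi$, the classifying map factors through the multiplication $BS\times BL\to BL$. Hence $H_T^*(X_G)$ restricts into $H^*(BS)\otimes R\subset H_S^*(Y)$.

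Take $u\in H^*_L(Y)\subset H_T^*(Y)$. By the localization theorem \cite{H}, there is $f\in H^*(BT)$ with $f|_{BS}\ne0$ such that $fu$ extends to $X_G$. Since $H^*(BS)\otimes(H^*(Y)/R)$ is a free $H^*(BS)$-module, $u$ itself restricts into $H^*(BS)\otimes R$. So its image in $H^*(Y)$ lies in $R$.

A flat bundle with compact structure group has trivial rational characteristic classes, so the degree zero part of $R$ consists of constants. Thus $Y$ is connected, that is, $Y=X_L$.

Finally, we have $\dim H^*(X_T)\le\dim H^*(X_L)\le\dim H^*(X_G)$, and equivariant formality is equivalent to having the same total Betti number as the $T$-fixed set \cite{H}. This gives the last claim.
\end{proof}

\begin{corollary}\label{summand}
If $\bT$ is surjective for $U(n)$, then every direct summand of a representation in $\Hom(\pi,U(n))_0$ can be deformed to a trivial representation.
\end{corollary}

The following is Stowe's stability theorem for fixed points \cite{Sto}, applied to the action of $\pi$ on $G/H$.

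\begin{lemma}\label{open}
Let $H\subset G$ be a closed subgroup, and let $\rho\colon\pi\to H$ satisfy $H^1(\pi;\mathfrak{g}/\mathfrak{h})=0$. Then every homomorphism $\pi\to G$ close to $\rho$ is conjugated into $H$ by an element close to $1$.
\end{lemma}

In particular, $\tau\in X_T$ is an interior point of $X^\ab_L$ in $X_L$ if $\alpha\circ\tau\notin\V(\pi)$ for all roots $\alpha$ of $L$. The next lemma is in the spirit of the theorem of Bergeron and Silberman \cite{BeS} on nilpotent groups.

\begin{lemma}\label{abelian}
If $\V(\pi)=\{1\}$ and $H_2(\pi)\to H_2(\Z^m)$ is onto, then $X_G=X_G^\ab$ for all $G$.
\end{lemma}

\begin{proof}
As $G$ embeds into a unitary group, it suffices to show that $\Hom(\Z^m,U(n))$ is open in $\Hom(\pi,U(n))$. Apply Lemma \ref{open} to the isotypic decomposition of a sum of characters, and twist each block by a character. This reduces us to showing that any $\rho$ near the trivial representation factors through $\Z^m$.

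For generators $x_i$ of $\pi$, put $\epsilon=\max\|\rho(x_i)-1\|$ and $\delta=\max\|\rho([x_i,x_j])-1\|$. The group $[\pi,\pi]/[\pi,[\pi,\pi]]$ is finite by the five term exact sequence, so $[x_i,x_j]^N\in[\pi,[\pi,\pi]]$ for some $N\ge1$. Hence $\|\rho([x_i,x_j])^N-1\|\le c\epsilon\delta$ for a constant $c$ independent of $\rho$. For small $\epsilon$ this gives $\delta\le c\epsilon\delta$, so $\delta=0$. Thus $\rho$ factors through $H_1(\pi;\Z)$, and being near the trivial representation, it kills the torsion.
\end{proof}

We write $A=A(\pi)$ and $\V=\V(\pi)$. Let $e_1,\ldots,e_m$ be a basis of $H_1(\pi)$ with dual basis $t_1,\ldots,t_m$. The first Chern class of the universal line bundle over $A\times B\pi$ is
\[
  \eta=y_1\times t_1+\cdots+y_m\times t_m,
\]
where the $y_i$ form a basis of $H^1(A)$. This identifies $H_1(A)$ with $H^1(\pi)$ and $H^k(A)$ with $H_k(\Z^m)$. For $\gamma\in H_k(\pi)$, the class $\eta^k/\gamma$ is a nonzero multiple of the image of $\gamma$ in $H_k(\Z^m)$. Let $\mathcal{C}(\pi)\subset H^*(A)$ be the subalgebra generated by these classes for even $k$.

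\begin{theorem}\label{obstruction}
If $\bT$ is surjective for a non-abelian $G$, then $\mathcal{C}(\pi)$ contains every class of even degree in $H^*(A)$ which vanishes on $\V$.
\end{theorem}

\begin{proof}
Take a Levi subgroup $L$ whose only roots are $\pm\alpha$. Let $Z$ be obtained from $A$ by collapsing $\V$ to a basepoint and identifying $\chi$ with $\chi^{-1}$. Define an invariant map $c\colon X_L\to Z$ by sending the conjugates of $\tau\in X_T$ to $\alpha\circ\tau$, and all other points to the basepoint. By Lemma \ref{open}, the non-interior points of the closed set $X_L^\ab$ go to the basepoint, so $c$ is continuous.

Let $u\in H^{2i}(A)$ vanish on $\V$. It lifts to $H^{2i}(A,\V)$, and by averaging over inversion, it comes from a class $\tilde u\in H^{2i}(Z)$. By Lemma \ref{Levi}, $c^*(\tilde u)$ is a polynomial in K\"unneth classes.

Define $j\colon A\to X_L$ by $j(\chi)=\alpha^\vee\circ\chi$. Then $cj(\chi)=\chi^2$, so $j^*c^*(\tilde u)=4^iu$. The coroot $\alpha^\vee$ factors through $SU(2)$, so it maps $H^*(BL)$ to even polynomials in $H^*(BU(1))$. Therefore $j^*$ maps every K\"unneth class into $\mathcal{C}(\pi)$, and $u\in\mathcal{C}(\pi)$.
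\end{proof}

\begin{corollary}\label{finite V}
If $\V$ is finite and $\bT$ is surjective for a non-abelian $G$, then $H_2(\pi)\to H_2(\Z^m)$ is onto.
\end{corollary}

We next apply Theorem \ref{obstruction} to an extension
\begin{equation}\label{extension}
  1\to K\to\pi\to\Gamma\to1,
\end{equation}
where $K$ is finitely generated and $\Gamma$ is a surface group of genus $g\ge2$. Put $J=\Hom(\Gamma,U(1))\subset A$. For $k\le g$, an isotropic subspace of $H^1(\Gamma)$ gives a $k$-dimensional subtorus $J_k\subset J$ such that $\eta^2=0$ on $J_k\times B\pi$.

\begin{lemma}\label{twist}
If a finite dimensional representation $\rho$ of $\pi$ has no nonzero $K$-invariant vector, then $H^1(\pi;\rho\otimes\chi)=0$ for all but finitely many $\chi\in J$.
\end{lemma}

\begin{proof}
The Hochschild--Serre spectral sequence gives $H^1(\pi;\rho\otimes\chi)=(H^1(K;\rho)\otimes\chi)^\Gamma$, and $H^1(K;\rho)$ is finite dimensional.
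\end{proof}

\begin{proposition}\label{Betti}
In \eqref{extension}, put $d=b_1(\pi)-2g$. If there is an odd integer $k\ge3$ with $0<d\le k\le g$, then $\bT$ is not surjective for any non-abelian $G$.
\end{proposition}

\begin{proof}
By Lemma \ref{twist}, the map $\V\setminus J\to A/J$ has finite fibers. So $\dim(\V\setminus J)\le d$ and $H^{k+1}(\V\cup J,J)=0$. Choose a circle subgroup $S^1\subset A$ and $s\in H^1(A)$ which is zero on $J$ and nonzero on $S^1$. Choose also $v\in H^k(A)$ which is nonzero on $J_k$. The class $sv$ has even degree and vanishes on $J$, hence on $\V$. It is nonzero on $S^1\times J_k$.

On the other hand, over $S^1\times J_k$ we have $\eta=\eta'+\eta''$, where $\eta'$ is a multiple of $s$ and $(\eta'')^2=0$. So $\eta^2=2\eta'\eta''$ and $\eta^3=0$. Since $s^2=0$, the restriction of $\mathcal{C}(\pi)$ to $S^1\times J_k$ is zero in degrees $>2$. Thus $sv\notin\mathcal{C}(\pi)$, and Theorem \ref{obstruction} applies.
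\end{proof}

\begin{corollary}\label{A=J}
In \eqref{extension}, suppose that $\bT$ is surjective for a non-abelian $G$ and all finite index subgroups of $\pi$. Then $A=J$.
\end{corollary}

\begin{proof}
Otherwise some class in $H^1(\pi)$ is nonzero on $K$. Replacing $\Gamma$ by a finite index subgroup and $\pi$ by its preimage, we can make $g$ arbitrarily large while keeping $0<d\le b_1(K)$. This contradicts Proposition \ref{Betti}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{3-manifold}]
The first case is Proposition \ref{Betti} with $d=1$ and $k=3$. In the second case, $\V$ meets the circle of characters coming from the base in a finite set, by the Wang sequence. So $\V\ne A$, and the top class of $A$ vanishes on $\V$. Each $\gamma\in H_2(M)$ defines an alternating form on $H^1(M)$ whose radical contains the Poincar\'e dual of $\gamma$. Hence $(\eta^2/\gamma)^{m/2}=0$ for all $\gamma$. By polarization $\mathcal{C}(\pi)$ is zero in degree $m$, and Theorem \ref{obstruction} applies.
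\end{proof}

Isolated points of $\V$ give an obstruction of an integral nature.

\begin{proposition}\label{isolated}
Suppose that $\V$ is finite and contains an element of prime order $p$. Then $\bT$ is not surjective for some finite index subgroup of $\pi$ and some $U(n)$.
\end{proposition}

\begin{proof}
For a subgroup $\Lambda\subset\Z^m$ of $p$-power index, let $\pi_\Lambda$ be its preimage in $\pi$, and put $H_\Lambda=H_1(\pi_\Lambda;\Z)/\mathrm{torsion}$. By Shapiro's lemma, the rank of $H_\Lambda$ is $\sum\dim H^1(\pi;\C_\chi)$, summed over the characters $\chi$ of $\Z^m/\Lambda$. Since $\V$ is finite, there is $k\ge1$ such that this rank is the same for all $\Lambda\subset\Lambda_0=p^k\Z^m$. For such $\Lambda$, the group $H_\Lambda$ is then the preimage of $\Lambda$ under $H_{\Lambda_0}\to\Lambda_0$.

Let $B$ be the kernel of $H_{\Lambda_0}\to\Lambda_0$. It is a nonzero lattice, on which $\Z^m/\Lambda_0$ acts without invariants by the transfer. The traces of this action add up to zero, so some $t\in\Z^m$ has negative trace on $B$. As $t$ acts with $p$-power order, its trace is $a_0-a_1$, where $a_0$ and $a_1$ are the multiplicities of the eigenvalues $1$ and $\zeta$, a primitive $p$-th root of unity. Thus $a_1>a_0$. Moreover, $B$ has a torsion-free quotient which is a $\Z[\zeta]$-module of rank $a_1$, so
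\begin{equation}\label{mod p}
  \dim_{\mathbb{F}_p}B/(pB+(t-1)B)\ge a_1.
\end{equation}

Put $\Lambda'=\Z t+p\Lambda_0$ and $\Lambda''=\Z p^kt+p\Lambda_0$. Then $H=H_{\Lambda''}$ is generated by $B$, by $pH_{\Lambda_0}$, and by the class of the $p^k$-th power of a lift of $t$, which is fixed by $t$. Since $(t-1)H_{\Lambda_0}\subset B$, we get
\[
  (t-1)B\subset(t-1)H\subset pB+(t-1)B.
\]
So $B/(t-1)H$ has rank at most $a_0$, and by \eqref{mod p} it has torsion. Hence so does $H/(t-1)H$.

Choose a character $\psi$ of $H/(t-1)H$ which is nontrivial on the torsion. It is a $t$-invariant element of $A(\pi_{\Lambda''})$. Since $t$ generates $\Lambda'/\Lambda''$, it extends to a character $\chi$ of $\pi_{\Lambda'}$. The connected group $A(\pi_{\Lambda'})$ restricts to characters which kill the torsion of $H/(t-1)H$, so $\chi\notin A(\pi_{\Lambda'})$. However, $\chi$ is a summand of the representation $\Ind\,\psi$ of $\pi_{\Lambda'}$. This deforms to $\Ind\,1$, which factors through the free abelian group $\Lambda'$ and so deforms to a trivial representation. Corollary \ref{summand} now gives the statement for $\pi_{\Lambda'}$.
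\end{proof}

\section{K\"ahler groups}\label{Kahler}

Throughout this section, $M$ is a compact K\"ahler manifold and $\pi=\pi_1(M)$. In particular, $m$ is even.

\subsection{Fibrations and moduli spaces}

A \emph{fibration} is a holomorphic map $f\colon M\to C$ onto a compact Riemann surface with connected fibers. It is onto in rational homology since $M$ is K\"ahler. If the Albanese image of $M$ is a curve, then this curve is smooth and the Albanese map is a fibration over it \cite[\S9]{U}. The multiple fibers of a fibration make $C$ an orbifold, and there is an exact sequence
\begin{equation}\label{orbifold}
  1\to K\to\pi\to\pi_1^{\mathrm{orb}}(C)\to1,
\end{equation}
where $K$ is the image of the fundamental group of a general fiber \cite[Section 4.1]{De}. If the orbifold is hyperbolic, then on a finite cover \eqref{orbifold} takes the form \eqref{extension}.

We use two results from Hodge theory. The first is due to Green, Lazarsfeld, Beauville, Simpson and Campana, and we take it from \cite[Section 4.3]{De}.

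\begin{theorem}\label{GL}
The set $\V(\pi)$ is a finite union of translates of subtori by torsion points. Each of these subtori of positive dimension is $f^*\Hom(\pi_1(C),U(1))$ for a fibration $f\colon M\to C$ whose base orbifold is hyperbolic.
\end{theorem}

The second is the Kobayashi--Hitchin correspondence, applied to bundles with trivial rational characteristic classes. See \cite{LT} for $U(n)$, and \cite{BiS,Ko} for other structure groups.

\begin{theorem}\label{KH}
Let $L$ be a compact connected Lie group. The space of conjugacy classes of homomorphisms $\pi\to L$ whose centralizer is finite modulo the center of $L$ is homeomorphic to a complex analytic space.
\end{theorem}

What we need is the following consequence of the existence of fundamental classes: a nonempty semialgebraic open subset of this space has even dimension, and its compactly supported cohomology is nonzero in that degree.

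\subsection{Proof of Theorem \ref{main 1}}

We first rule out fibrations over curves of genus $\ge2$. For a surface group, the class $\theta$ below is a multiple of the class $\gamma^*$ of Zagier \cite{Z}.

\begin{lemma}\label{pencil}
If $M$ has a fibration over a curve $C$ of genus $g\ge2$, then $\Theta$ is not surjective for any non-abelian $G$.
\end{lemma}

\begin{proof}
Suppose that $\Theta$ is surjective. Take a Levi subgroup $L$ with roots $\pm\alpha$, and let $z\in H^4(BL)$ restrict to $x^2$, where $x\in H^2(BT)$ corresponds to $\alpha$. Choose $\gamma\in H_2(\pi)$ mapping to $[C]$, and put $\gamma_{ij}=\langle t_it_j,\gamma\rangle$. Consider
\[
  \theta=4z\cdot(z/\gamma)+\sum_{i,j}\gamma_{ij}(z/e_i)(z/e_j)\in H_L^6(X_L).
\]
Over $BT\times X_T\times B\pi$, the class $z$ becomes $(x+\eta)^2$, where $\eta$ is pulled back by $\tau\mapsto\alpha\circ\tau$. So $z/e_i=2xy_i$ and $z/\gamma=-\sum\gamma_{ij}y_iy_j$ there, and $\theta$ vanishes in $H^*_T(X_T)$. Since $X_L$ is equivariantly formal by Lemma \ref{Levi}, we get $\theta=0$.

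Now pull $\theta$ back to $\Hom(\pi_1(C),SU(2))$ along the homomorphism $SU(2)\to L$ given by $\alpha$. By \cite{AB}, the cohomology of $\map(C,BSU(2))$ is freely generated by the K\"unneth components $a,b_1,\ldots,b_{2g},f$ of $c_2$, of degrees $4,3,\ldots,3,2$. The vanishing of $\theta$ puts into $\ker\bT^*$ a nonzero element of degree $6$ which has no $f^3$ term.

The first unstable Harder--Narasimhan stratum is connected of real codimension $2g+2$, and the others have larger codimension. So $\ker\bT^*$ is zero in degrees $<2g+2$, and has dimension at most one in degree $2g+2$. This is a contradiction if $g\ge3$.

For $g=2$, it remains to find a relation with a nonzero $f^3$ term, and we use Mumford's. Let $\mathcal{E}$ be the universal bundle, $\mathcal{L}$ the normalized Poincar\'e bundle over $\mathrm{Pic}^1(C)\times C$, and $D$ the negative of the index of $\bar\partial$ on $\mathcal{E}\otimes\mathcal{L}^{-1}$. Over flat connections, $D$ is a vector bundle of rank $4$, so $\int_{\mathrm{Pic}^1(C)}c_5(D)\in\ker\bT^*$. Modulo $a$ and the $b_i$, the index theorem gives $\ch(D)=4+f+2\vartheta$, with $\vartheta$ the theta class. Hence $c(D)=\exp(f+2\vartheta)$, and the relation reduces to $\frac23f^3$.
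\end{proof}

The next proof uses the exact sequence of the pair formed by all representations and the abelian ones, which was used for surfaces and $SU(2)$ in \cite{CLM,Ba2}.

\begin{proposition}\label{toral}
If $\Theta$ is surjective, then $X_G=X_G^\ab$.
\end{proposition}

\begin{proof}
Suppose not, and let $L$ be a minimal Levi subgroup such that $O=X_L\setminus X_L^\ab$ is nonempty. Then $L\ne T$. If $\rho\in O$ commuted with a non-central torus of $L$, it would be conjugate into a smaller Levi subgroup. By Lemma \ref{Levi} and minimality it would then lie in $X_L^\ab$. So $L'=[L,L]$ acts on $O$ with finite stabilizers, and
\[
  H^*_{L'}(X_L,X_L^\ab)=H_c^*(O/L).
\]
This is finite dimensional, and by Theorem \ref{KH} it is nonzero with even top degree. Both $H^*_{L'}(X_L)$ and $H^*_{L'}(X_L^\ab)$ are free over $H^*(BL')$, so we get an exact sequence
\begin{equation}\label{short}
  0\to H^*_{L'}(X_L)\to H^*_{L'}(X_L^\ab)\to H_c^{*+1}(O/L)\to0.
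\end{equation}
A nonzero finite dimensional module over a polynomial ring in $s$ variables has projective dimension $s$. Hence $L'$ has rank one. Let $\pm\alpha$ be its roots. By Theorem \ref{GL} and Lemma \ref{pencil}, we also have $\dim\V\le2$.

Put $B=\Hom(\Z^m,L/L')$. The root $\alpha$ and the projection $T\to L/L'$ give an isogeny $X_T\to A\times B$, so
\[
  H_{L'}^*(X_L^\ab)=(\Q[x]\otimes H^*(A))^{\pm1}\otimes H^*(B),
\]
where the first factor is spanned by the $x^ju$ with $u\in H^i(A)$ and $i+j$ even. The image of $H^*_{L'}(X_L)$ is a subalgebra containing $H^*(B)$ and the K\"unneth classes $x^2$ and $xy_1,\ldots,xy_m$. So it contains $x^ju$ if $j\ge i$.

It also contains $x^ju$ if $i\ge3$. Indeed, let $U=\{\tau\in X_T\mid\alpha\circ\tau\notin\V\}$, and let $N$ be the normalizer of $T$ in $L'$. By Lemma \ref{open}, $L'\times_NU$ is an open subset of $X_L$. So the classes in $(\Q[x]\otimes H_c^*(U))^{\pm1}$ extend by zero to $X_L$, and $u$ comes from $H_c^i(A\setminus\V)$ because $i>\dim\V$.

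Only the case $(i,j)=(2,0)$ is left. So by \eqref{short}, $H_c^*(O/L)$ is generated over $H^*(B)$ in degree $3$. The torus $\tilde B=\Hom(\Z^m,Z(L)_0)$ acts on $O/L$ by multiplication, and the map $O/L\to B$ is equivariant for the isogeny $\tilde B\to B$. Thus $O/L$ is the quotient of the product of a fiber and $\tilde B$ by a finite subgroup of $\tilde B$, and $H_c^*(O/L)$ is free over $H^*(B)$. Its top degree is therefore $3+\dim B$. This is odd because $m$ is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
Part (1) is Proposition \ref{toral}.

For (2) we may assume $X_G=X_G^\ab$. The ring $H^*(X_G^\ab)\subset H^*(G/T)\otimes H^*(X_T)$ is bigraded. For $\gamma\in H_k(\Z^m)$, the class $\ch_i/\gamma$ has bidegree $(2i-2k,k)$, and vanishes if $k>i$. By \cite{KT} and \cite[Theorem 3.1 and Proposition 3.7]{KTT}, these classes form a minimal generating set when $1\le k\le i\le n$ and $\gamma$ runs over a basis. A K\"unneth class $\ch_i/\gamma$ for $\pi$ depends only on the image of $\gamma$ in $H_k(\Z^m)$. So these classes generate if and only if $H_k(\pi)\to H_k(\Z^m)$ is onto for $k\le n$.

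The conditions in (3) are sufficient by (2) and Lemma \ref{abelian}, and the injectivity is necessary by (2). If $\V\ne\{1\}$, then by Theorem \ref{GL} it contains a nontrivial torsion character. Its kernel $\pi'$ has $b_1(\pi')>m$ by Shapiro's lemma. So some $\psi\in A(\pi')$ is nontrivial on the kernel of $\pi\to\Z^m$. Then $\Ind_{\pi'}^\pi\psi$ does not factor through $\Z^m$, but it deforms to $\Ind_{\pi'}^\pi1$, which does. By (1), $\Theta$ is not surjective for $U([\pi:\pi'])$.
\end{proof}

\subsection{Proof of Theorem \ref{main 2}}

The main step is to extend Corollary \ref{A=J} from characters to representations of every rank.

\begin{proposition}\label{all ranks}
Suppose that a fibration of $M$ gives an extension \eqref{extension}, and that $\bT$ is surjective for all $U(n)$ and all finite index subgroups of $\pi$. Then every representation in $\Hom(\pi,U(n))_0$ is trivial on $K$.
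\end{proposition}

\begin{proof}
The hypotheses pass to finite covers, and we induct on $n$ for all covers at once. The case $n=1$ is Corollary \ref{A=J}, so $A=J$. Let $n\ge2$, write $X_n=\Hom(\pi,U(n))_0$, and suppose that the open set
\[
  O=\{\rho\in X_n\mid\rho|_K\text{ is nontrivial}\}=X_n\setminus\Hom(\Gamma,U(n))
\]
is nonempty. Fix an integer $k>\dim\Hom(K,U(n))$. Replacing $\Gamma$ by a finite index subgroup and $\pi$ by its preimage, we may assume $g\ge k$. We shall construct a class on $X_{n+1}$ which is not a polynomial in K\"unneth classes.

\smallskip
\emph{Step 1: every $\rho\in O$ is irreducible on $K$.}
By Corollary \ref{summand} and the induction hypothesis, an element of $O$ stays irreducible on every finite index subgroup containing $K$. As $\pi$ permutes the isotypic components of $\rho|_K$, it follows that $\rho|_K=\sigma\otimes1_{\C^a}$ with $\sigma$ irreducible.

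By Schur's lemma, lifts of the standard generators of $\Gamma$ act as $u_i\otimes P_i$ and $v_i\otimes Q_i$, where $P_i,Q_i\in U(a)$ and $\prod[P_i,Q_i]$ is a scalar. Any other tuple $(P_i,Q_i)$ with the same product of commutators defines a representation of $\pi$ with the same restriction to $K$. These tuples form a connected space \cite[Theorem 7.2]{AMM}. It contains a tuple with finite image in $PU(a)$, made of a diagonal matrix, a cyclic permutation matrix and identity matrices. If $a>1$, the corresponding element of $O$ is reducible on a finite index subgroup containing $K$. Hence $a=1$.

\smallskip
\emph{Step 2: a nonzero class of small degree on $X_n$.}
Let $F$ be the image of $X_n$ in $\Hom(K,U(n))/U(n)$, based at the trivial representation $*$. Put $\mathcal{N}=O/U(n)$. By Step 1, twisting by characters makes $\mathcal{N}\to F\setminus*$ a principal $J$-bundle. Theorem \ref{KH} gives $H^*_c(\mathcal{N})\ne0$, so there is a nonzero class
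\[
  \xi\in H_c^d(F\setminus*)=\widetilde H^d(F),\qquad d<k.
\]
The projection and the determinant identify $(F\setminus*)\times J$ with the quotient of $\mathcal{N}$ by the $n$-torsion of $J$. So $\xi$ is nonzero in $H_c^*(\mathcal{N})=H^*_{SU(n)}(X_n,X_n\setminus O)$, and hence in $H_{U(n)}^*(X_n,X_n\setminus O)$.

Since $H_*(\pi)\to H_*(\Gamma)$ is onto, the theorem of Atiyah and Bott shows that $H^*_{U(n)}(X_n)\to H^*_{U(n)}(X_n\setminus O)$ is onto. Therefore $\xi\ne0$ in $H_{U(n)}^d(X_n)$. Choose a finite complex $S$ of dimension $d$ and a map $S\to(X_n)_{hU(n)}$ such that $\xi|_S\ne0$.

\smallskip
\emph{Step 3: a class on $X_{n+1}$.}
By Lemma \ref{twist}, the set $\mathcal{B}=\{\rho\in\mathcal{N}\mid H^1(\pi;\rho)\ne0\}$ has finite fibers over $F$, so $\dim\mathcal{B}<k$. Let $r\colon J\to J_k$ be a homomorphism which is the identity on $J_k$. Choose an open ball in $J_k$ disjoint from $r(\det\mathcal{B})$, and let $\kappa\colon J_k\to S^k$ collapse its complement. Define an invariant map $c\colon X_{n+1}\to F\wedge S^k$ by
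\[
  c(\rho\oplus\chi)=\rho|_K\wedge\kappa r\bigl(\det(\rho\otimes\chi^{-1})\bigr)
  \qquad(\rho\in X_n,\ \chi\in J)
\]
on the compact set $Y$ of conjugates of such sums, and by the basepoint elsewhere.

This is well defined and continuous on $Y$, because the decomposition is unique when $\rho\in O$. If $c(\rho\oplus\chi)$ is not the basepoint, then $H^1(\pi;\rho\otimes\chi^{-1})=0$. Lemma \ref{open} for $U(n)\times U(1)$, together with $A=J$, then shows that $\rho\oplus\chi$ is an interior point of $Y$. Thus $c$ is continuous. Let $w\in H_{U(n+1)}^{d+k}(X_{n+1})$ be the pullback of the product of $\xi$ and a generator of $H^k(S^k)$.

\smallskip
\emph{Step 4: the contradiction.}
The equivariant map $(\rho,\chi)\mapsto(\rho\otimes\chi)\oplus\chi^{-n}$ induces
\[
  h\colon S\times J_k\to(X_{n+1})_{hU(n+1)}.
\]
Its composite with $c$ is given by $\rho|_K\wedge\kappa(r(\det\rho)\chi^{n(n+1)})$. Since $\dim S=d$, the class $h^*(w)$ is a nonzero element of $H^d(S)\otimes H^k(J_k)$.

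Let $n+\beta$ be the Chern character of the universal bundle over $S\times B\pi$. This bundle is flat along $B\pi$, so $\beta\in H^{>0}(S)\otimes H^*(\pi)$. As $\eta^2=0$ over $J_k$, the bundle classified by $h$ has Chern character
\[
  (n+\beta)(1+\eta)+1-n\eta=n+1+\beta+\beta\eta.
\]
So $h^*$ maps all K\"unneth classes into the subalgebra $\bigoplus_{i\ge j}H^i(S)\otimes H^j(J_k)$. Since $d<k$, this subalgebra does not contain $h^*(w)$, which contradicts the surjectivity of $\bT$ for $U(n+1)$.
\end{proof}

\begin{lemma}\label{Albanese}
Suppose that a finite cover $M'$ of $M$ has a fibration $f'\colon M'\to C'$ with $b_1(M')=b_1(C')$, and that $m>0$. Then the Albanese image of $M$ is a curve. If moreover every representation in $\Hom(\pi_1(M'),U(n))_0$, for every $n$, is trivial on a general fiber of $f'$, then $M$ is of curve type.
\end{lemma}

\begin{proof}
All holomorphic $1$-forms on $M'$ come from $C'$. So the Albanese map of $M$ is constant on the fibers of $f'$, and is therefore a fibration $f\colon M\to C$. A general fiber of $f'$ is a finite cover of a general fiber of $f$. Hence the image $K'$ of its fundamental group has finite index in the group $K$ of \eqref{orbifold}.

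The kernel of $\pi_1^{\mathrm{orb}}(C)\to\pi_1(C)$ is generated by torsion elements. So the kernel of $\pi\to\pi_1(C)$ is generated by elements $x$ such that $x^N\in K'$ for some $N\ge1$. For such $x$, we have $\rho(x)^N=1$ throughout the connected space $\Hom(\pi,U(n))_0$, and hence $\rho(x)=1$. Embedding $G$ into a unitary group, we conclude that $\Hom(\pi,G)_0=\Hom(\pi_1(C),G)_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
Assume (2). For a cover of torus type, $\Theta$ and hence $\bT$ are surjective by Theorem \ref{main 1}. For a cover of curve type, the Albanese fibration is onto in homology, so $\bT$ is surjective by \cite{AB}.

Assume (1). Suppose first that $\V(\pi')$ is finite for all finite index subgroups $\pi'$. If $\V(\pi')$ contained $\chi\ne1$, then $\chi$ would have finite order by Theorem \ref{GL}. For a prime $p$ dividing this order, the restriction of $\chi$ to $\ker\chi^p$ would be an element of order $p$ in $\V(\ker\chi^p)$, by the transfer. This contradicts Proposition \ref{isolated}, so $\V(\pi')=\{1\}$.

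By Corollary \ref{finite V} and Lemma \ref{abelian}, $\Hom(\pi',U(n))_0$ is then a space of commuting elements, and in particular is equivariantly formal. Thus $\Theta$ is surjective for $\pi'$ and all $U(n)$. By Theorem \ref{main 1}, every finite cover is of torus type.

Suppose next that some $\V(\pi')$ is infinite. By Theorem \ref{GL}, some finite cover $M_0$ has a fibration giving an extension \eqref{extension}. Let $M_1$ be any finite cover of $M$. If $b_1(M_1)=0$, then $M_1$ is of torus type. Otherwise, apply Proposition \ref{all ranks} to a common finite cover of $M_0$ and $M_1$. Lemma \ref{Albanese} then shows that $M_1$ is of curve type.
\end{proof}

\subsection{Proof of Theorem \ref{residual}}

\begin{proof}[Proof of Theorem \ref{residual}]
If $\V$ is finite, let $\phi$ be the projection $\pi\to\Z^m$. It is onto in $H_2$ by Corollary \ref{finite V}. If $\V$ is infinite, then the Albanese image of $M$ is a curve $C$ by Theorem \ref{GL}, Corollary \ref{A=J} and Lemma \ref{Albanese}, and we let $\phi$ be the induced map $\pi\to\pi_1(C)$.

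In both cases $\phi$ is an epimorphism which is bijective in $H_1$ and onto in $H_2$. By Stallings' theorem \cite{Sta}, its kernel lies in every term of the rational lower central series of $\pi$. These terms have trivial intersection by assumption, so $\phi$ is an isomorphism.
\end{proof}

\section{Flat manifolds}\label{flat}

Let $\pi=\Z^d\rtimes\Z^e$ and $Q$ be as in Theorem \ref{main 3}, and put $X_n=\Hom(\pi,U(n))$. We bound the equivariant Betti numbers of $X_n$ from above by decomposing representations into irreducible ones, as Lawson \cite{L} did in deformation $K$-theory. We then show that the K\"unneth classes attain the bound.

Put $P=\Hom(\Z^d,U(1))$. For a subgroup $H\subset Q$, let $\pi_H$ be its preimage in $\pi$. Then
\[
  A_H=\Hom(\pi_H,U(1))\cong P^H\times U(1)^e,
\]
and $P^H$ is connected if and only if $(\Z^d)_H$ is torsion-free. Let $A_H^\circ\subset A_H$ be the open set of characters whose $P$-coordinate has stabilizer exactly $H$. By Mackey theory, the irreducible unitary representations of $\pi$ are the $\Ind_{\pi_H}^\pi\psi$ with $\psi\in A^\circ_H$. We say that such a representation has type $H$. It has dimension $[Q:H]$, and the space of isomorphism classes of type $H$ is $A_H^\circ/Q$. We write $N\cong\Z^{d+e}$ for the kernel of $\pi\to Q$.

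\begin{lemma}\label{necessary}
If $\bT$ is surjective for all $U(n)$, then every $P^H$ is connected.
\end{lemma}

\begin{proof}
Suppose not, and let $H$ be maximal with $P^H$ disconnected. Let $Z$ be the union of the non-identity components of $P^H$. If $H'\not\subset H$, then $P^H\cap P^{H'}=P^{HH'}$ is connected, so $Z$ does not meet $P^{H'}$.

Hence the conjugates of $\Ind_{\pi_H}^\pi\psi$, for $\psi\in Z\times U(1)^e$, form a compact set of irreducible representations in $X_{[Q:H]}$. This set is also open, since irreducibility is an open condition and the weights of $\Z^d$ vary continuously. So these representations do not deform to the trivial one. But they are summands of $\Ind_N^\pi(\psi|_N)$, which deforms to the representation $\Ind_N^\pi1$ of $\Z^e$ and then to a trivial one. This contradicts Corollary \ref{summand}.
\end{proof}

From now on, we assume that every $P^H$ is connected. Then each $\Ind_{\pi_H}^\pi\psi$ deforms to a representation of $\Z^e$, so $X_n$ is connected.

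We use complex coefficients for the rest of this section. Choose a basis $v_1,\ldots,v_{d+e}$ of $H^1(N)=H_1(\Hom(N,U(1)))$, adapted to the two factors of $N$, on which $Q$ acts by $\lambda_1,\ldots,\lambda_{d+e}$. Let $v_I$ denote the monomials in this basis, and put $Q_I=\bigcap_{i\in I}\ker\lambda_i$, so that $n_I=[Q:Q_I]$. Restriction to $N$ identifies $H_*(A_H)$ with the span of the $v_I$ such that $H\subset Q_I$.

Let $\mathcal{F}$ be the free graded commutative algebra on symbols $w_{I,i}$ of degree $|I|+2i$ and weight $n_I$, where $I$ is balanced and $i\ge0$. Let $\mathcal{F}_n$ be its part of weight $n$. The product in Theorem \ref{main 3} is the Hilbert series of $\mathcal{F}$.

\begin{lemma}\label{upper}
In each degree, the dimension of $H^*_{U(n)}(X_n)$ is at most that of $\mathcal{F}_n$.
\end{lemma}

\begin{proof}
The tori $P^H$ are closed under intersection, and their homology groups are spanned by monomials. By the Mayer--Vietoris sequence and induction on the number of tori, the homology of any union of them therefore injects into $H_*(P)$, with image the sum of their homology groups. So $H_c^*(A_H^\circ)$ has a basis dual to the $v_I$ with $Q_I=H$, and $H_c^*(A_H^\circ/Q)$ has a basis indexed by the balanced $I$ with $Q_I=H$.

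The space of homomorphisms of type $H$ is a principal $PU([Q:H])$-bundle over $A_H^\circ/Q$. By the Leray--Hirsch theorem, its compactly supported equivariant cohomology is
\[
  V_H=H_c^*(A_H^\circ/Q)\otimes\C[c_1].
\]

For a family of integers $(k_H)$, let $Y\subset X_n$ be the set of representations with $k_H$ irreducible summands of type $H$. Filter $X_n$ by the closed sets of representations with at least $l$ irreducible summands. Each successive difference is a topological disjoint union of such sets $Y$.

Let $\widetilde Y$ be the space of elements of $Y$ together with an orthogonal decomposition into irreducible summands, ordered within each type. Its compactly supported equivariant cohomology is $\bigotimes_HV_H^{\otimes k_H}$. The map $\widetilde Y/\prod_H\mathfrak{S}_{k_H}\to Y$ is proper. Its fibers are products of quotients of unitary groups by normalizers of maximal tori, which are rationally acyclic. By the Vietoris--Begle theorem, the compactly supported equivariant cohomology of $Y$ is $\bigotimes_H\mathrm{Sym}^{k_H}(V_H)$. Summing over all $Y$ gives the dimensions of $\mathcal{F}_n$, and the statement follows from the exact sequences of the filtration.
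\end{proof}

\begin{lemma}\label{lower}
In each degree, the rank of the map
\[
  H_*((X_n)_{hU(n)})\to\mathcal{H}=H_*(\map(B\pi,BU)_0)
\]
is at least the dimension of $\mathcal{F}_n$.
\end{lemma}

\begin{proof}
Under Whitney sum, $\mathcal{H}$ is a connected commutative Hopf algebra, so it is a free graded commutative algebra. The classes $\ch_j/\gamma$ of positive degree are primitive, so they vanish on its decomposable elements.

Let $I$ be balanced, and put $H=Q_I$. Induction of characters and the center of $U(n_I)$ define a map $A_H\times BU(1)\to(X_{n_I})_{hU(n_I)}$. Let $\bar w_{I,i}\in\mathcal{H}$ be the image of $v_I\times[\C P^i]$. Over $A_H\times BU(1)\times BN$, the universal bundle has Chern character
\[
  \sum_{a\in Q/H}a^*\exp(x+\eta),
\]
where $x$ generates $H^2(BU(1))$ and $\eta$ is the universal class for $N$. Since $v_I$ is $Q$-invariant, the slant product with $v_I\times[\C P^i]$ is $\pm\frac{n_I}{i!}v_I\in H^*(N)$. For a fixed value of $|I|+2i>0$, these elements are linearly independent.

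Hence the $\bar w_{I,i}$ of positive degree are linearly independent modulo decomposables, and so generate a free subalgebra of $\mathcal{H}$. The remaining generator $w_{\emptyset,0}$ has weight one and $\bar w_{\emptyset,0}=1$. Therefore $w_{I,i}\mapsto\bar w_{I,i}$ embeds each $\mathcal{F}_n$ into $\mathcal{H}$. Taking direct sums of representations shows that its image comes from $(X_n)_{hU(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 3}]
The condition is necessary by Lemma \ref{necessary}. If it holds, then Lemmas \ref{upper} and \ref{lower} show that $H_*((X_n)_{hU(n)})$ has the same dimensions as $\mathcal{F}_n$ and injects into $\mathcal{H}$. The first fact is the product formula. The injection factors through $\bT_*$, so $\bT$ is injective in homology, that is, surjective in cohomology.
\end{proof}

\end{document}
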